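\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}

\title{A fixed point proof of Miyanishi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarkar proved that a birational endomorphism of a quasi-projective variety is an automorphism if it is injective in codimension one. We give a simpler proof, which takes place in the local ring of a fixed point over $\Fp$ and appeals neither to the Mordell--Weil theorem nor to the theorem of Ax. Quasi-projectivity plays no role, so Miyanishi's conjecture follows for all varieties.
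\end{abstract}
\maketitle

\section{Introduction}

Self-maps of a variety behave in some ways like self-maps of a finite set. The best known instance is the theorem of Ax \cite{Ax} that injective endomorphisms are surjective. Miyanishi \cite{Miy} proposed that subsets of codimension $2$ can be ignored in the hypothesis.

\begin{conjecture}\label{conj}
Over an algebraically closed field of characteristic $0$, an endomorphism of a variety is an automorphism as soon as it is injective on the complement of a closed subset of codimension $\geq 2$.
\end{conjecture}

Kaliman \cite{Kal} reduced the conjecture to normal varieties and settled the affine and the complete cases. Further cases are treated in \cite{Das} and \cite{Asa}. Recently Sarkar \cite{Sar} proved it for quasi-projective varieties, and more generally for varieties with enough Cartier divisors. His theorem holds over every field if the endomorphism is assumed birational.

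Sarkar works over a finitely generated field. There he shows that $\Cl X$ is finitely generated, by combining the theorem of the base, the embedding of the algebraically trivial classes in the dual of the Albanese variety, and the Mordell--Weil theorem. He then separates two points of a fibre by an ample divisor to show that the rank of $\Cl X/\Pic X$ would drop unless the endomorphism were an open immersion. The theorem of Ax finishes his proof.

In this note we prove his theorem with fewer tools, and for arbitrary varieties.

\begin{theorem}\label{main}
Let $k$ be a field and $\phi$ a birational endomorphism of a $k$-variety $X$. If $\phi$ is injective on $X\setminus Z$ for some closed subset $Z$ of codimension $\geq 2$, then $\phi$ is an automorphism.
\end{theorem}

In the setting of Conjecture \ref{conj}, a generically injective endomorphism is dominant of degree one, hence birational. So Theorem \ref{main} contains the whole conjecture, which to our knowledge was open in this generality.

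The idea is that over $\Fp$ every point is sent to a fixed point by some iterate of $\phi$. At a fixed point we have an endomorphism of a single local ring, and a few lines show that it is an automorphism. Of the ingredients listed above, only the classical \emph{theorem of the base} remains:

\begin{quote}
\emph{On a normal projective variety over an algebraically closed field, the Weil divisors modulo algebraic equivalence form a finitely generated group.}
\end{quote}

See \cite{LN}, or \cite[Theorem 17(2)]{Kol} for this formulation. We do not know how to avoid it. Everything else that we use is textbook material.

Our conventions are as follows. Varieties are integral, separated and of finite type over a field, and morphisms are over that field. Points are closed unless called generic. We view the local rings of $X$ as subrings of $k(X)$. By the valuative criterion of separatedness, $\cO_y$ dominates $\cO_x$ only if $y=x$.

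A birational endomorphism $\phi$ induces an automorphism $\phi^*$ of $k(X)$. For every $y$, closed or not, $\cO_y$ dominates $\phi^*\cO_{\phi(y)}$, with equality exactly when $\phi$ is an open immersion near $y$. We call $\phi$ \emph{small} if equality holds at the generic point of every prime divisor, that is, if $\phi$ is a local isomorphism outside a closed subset of codimension $\geq 2$. Iterates of a small endomorphism are small.

\section{Proof of Theorem \ref{main}}

We need two lemmas. In both, $X$ is a normal variety over $\Fp$, $x$ is a point of $X$, and $R=\cO_x$.

\begin{lemma}\label{rank}
The vector space $\Cl R\otimes\Q$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $V$ be the normalization of a projective closure of an affine neighbourhood of $x$. As $\Cl V$ surjects onto $\Cl R$, by the theorem of the base it suffices to see that algebraically trivial classes on $V$ are torsion. They are generated by the classes $a_*b^*(s-t)$, where $s,t$ are points of a smooth connected projective curve $C$, and $a\colon W\to V$, $b\colon W\to C$ are the projections from a prime divisor $W\subset V\times C$ dominating $C$ \cite[\S 10.3]{Ful}. Both $a_*$ and $b^*$ respect rational equivalence, and $s-t$ is torsion because a curve over a finite field has finite class number.
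\end{proof}

\begin{lemma}\label{fixed}
If $\phi$ is a small endomorphism of $X$ with $\phi(x)=x$, then $\phi^*R=R$.
\end{lemma}

\begin{proof}
Let $P$ be the set of prime divisors through $x$. Since $\phi$ is small and fixes $x$, the rule $D\mapsto D':=\overline{\phi(D)}$ maps $P$ to itself, and
\begin{equation}\label{ord}
\ord_D(\phi^*f)=\ord_{D'}(f)\qquad\text{for all nonzero rational functions } f.
\end{equation}
In particular $D'$ determines $D$. Define an endomorphism $T$ of the free abelian group on $P$ by sending each $D'$ to $D$, and any other member of $P$ to $0$. It is surjective, and $T(\dv f)=\dv(\phi^*f)$ by \eqref{ord}. So $T$ induces a surjective endomorphism of $\Cl R\otimes\Q$, which is injective by Lemma \ref{rank}.

Suppose that $G\in P$ is not of the form $D'$. Then $T(G)=0$, so $mG=\dv g$ for some $m>0$ and some $g\in R$ vanishing at $x$. Now $\phi^*g$ also vanishes at $x$, yet it is a unit of $R$ because its divisor is $mT(G)=0$. This is absurd, so $D\mapsto D'$ is onto. As $R$ is normal, \eqref{ord} now says that $\phi^*f\in R$ if and only if $f\in R$.
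\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first step is the heart of the proof, and the other two are routine reductions.

\emph{Step 1: a small endomorphism $\phi$ of a normal variety $X$ over $\Fp$ is an automorphism.}

Let $y\in X$. Since $X$, $\phi$ and $y$ are defined over a finite field, the orbit of $y$ is finite. So there is $n\geq1$ such that $x:=\phi^n(y)$ is fixed by $\phi^n$. By Lemma \ref{fixed} for $\phi^n$, we have local inclusions
\[
\cO_y\ \supset\ \phi^*\cO_{\phi(y)}\ \supset\ (\phi^n)^*\cO_x\ =\ \cO_x.
\]
Hence $y=x$, and both inclusions are equalities. Thus every point is periodic and $\phi$ is a local isomorphism everywhere. A local isomorphism that permutes the points is an automorphism.

\emph{Step 2: the same holds over every algebraically closed field $k$.}

Spread out $X$ and $\phi$ over a finitely generated subring $A\subset k$, together with a closed subset of codimension $\geq 2$ outside which $\phi$ is a local isomorphism. After inverting a nonzero element of $A$, every geometric fibre is a normal variety with a small endomorphism \cite[\S\S 8--9]{EGA}. The set of $s\in\Spec A$ for which $\phi_s$ is an isomorphism is constructible \cite[9.6.1]{EGA}. By Step 1 it contains all closed points, as their residue fields are finite. These are dense, so it contains the generic point.

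\emph{Step 3: the general case.}

Let $X$, $\phi$, $Z$ be as in the theorem. Let $Y$ be the normalization of $(X_{\bar k})_{\mathrm{red}}$. The projection $\pi\colon Y\to X$ is integral and surjective, with finite fibres. Being birational, $\phi$ lifts to a map $\psi\colon Y\to Y$ that permutes the components birationally. This map has finite fibres outside $\pi^{-1}(Z)$, so it contracts no divisor. At the generic point of a prime divisor it therefore gives an inclusion of discrete valuation rings of the same field, which must be an equality. So a power of $\psi$ restricts to a small endomorphism of each component, and $\psi$ is an automorphism by Step 2.

From $\phi\pi=\pi\psi$ we see that $\phi$ is universally closed with finite fibres, hence finite. As it is also birational, the sheaves
\[
\cO_X\subset\phi_*\cO_X\subset\phi^2_*\cO_X\subset\cdots
\]
all lie in the integral closure of $\cO_X$ in $k(X)$, which is coherent. The chain therefore stops, which means that $\phi^n_*(\phi_*\cO_X/\cO_X)=0$ for some $n$. Since $\phi$ is affine, it follows that $\phi_*\cO_X=\cO_X$ and that $\phi$ is an automorphism.
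\end{proof}

\begin{remark}
The place of the ample divisor in \cite{Sar} is taken by separatedness, which gives $y=x$ in Step 1. It cannot be dropped, by an example of Kaliman \cite{Kal}: on the affine plane with doubled origin, send both origins to one of them and fix all other points.
\end{remark}

\section{Acknowledgement}

The idea of playing the finite rank of a class group against the surjectivity of pullback is due to Sarkar \cite{Sar}. What is added here is the passage to a fixed point. Lemma \ref{rank} and its proof are well known, and \cite{Kahn} contains stronger finiteness statements. The mechanism of Lemma \ref{fixed} is familiar from the work of Nagata and Storch on subintersections of Krull domains, see \cite[\S\S 6--7]{Fos}. Reduction to finite fields is the method by which Ax \cite{Ax} and Grothendieck proved that injective endomorphisms are surjective. Step 3 is a version for arbitrary fields of Kaliman's reduction \cite[Lemma 2]{Kal}.

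\end{document}
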